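\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\bfseries Unconditional Flocking and Exact Alignment Rates in the Kinetic Cucker--Smale Model with Noncompactly Supported Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

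\begin{document}
\maketitle

\begin{abstract}
We prove that the kinetic Cucker--Smale model flocks for every nonincreasing, nonintegrable communication weight and every initial probability measure with a finite first velocity moment. No spatial moment and no lower bound on the coupling strength $\kappa$ are needed. For the weights $(1+r^2)^{-\beta/2}$, $0<\beta\le1$, the solution is unique, and we obtain sharp quantitative results. If $\beta<1$, the spatial variance stays bounded if and only if it is initially finite and the velocity has a moment of order $2/(1-\beta)$. If $\beta=1$, finiteness of the mean of $(1+|x|)^2e^{2|v|/\kappa}$ is sufficient, and it is necessary for isotropic data. For data with stretched-exponential tails we determine the logarithmic asymptotics of the velocity variance, including the leading constant. They are attained by smooth positive densities, whether the spatial or the velocity tail dominates. The proofs start from an $L^1$ Lyapunov functional built on the median velocity and a spatial quantile.
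\end{abstract}

\section{Introduction}

\subsection{From compact support to finite momentum}
The model of Cucker and Smale \cite{CS} describes agents that relax their velocities toward one another at a rate depending on their distance. Its kinetic form \cite{HT,HL,CFRT,CCR} is
\begin{equation}\label{eq:model}
\partial_tf_t+v\cdot\nabla_xf_t+\nabla_v\cdot(F[f_t]f_t)=0,\qquad
F[f_t](x,v)=\kappa\int\psi(|x-y|)(w-v)\,f_t(\dd y,\dd w),
\end{equation}
where $f_t$ is a probability measure on $\R^d\times\R^d$ and $\kappa>0$. The standard weights are
\begin{equation}\label{eq:psibeta}
\psi_\beta(r)=\jb r^{-\beta},\qquad \jb r=(1+r^2)^{1/2},\qquad 0<\beta\le1 .
\end{equation}
For compactly supported data, flocking is unconditional when $\psi$ is nonincreasing and $\int_0^\infty\psi=\infty$. The argument of Ha and Liu \cite{HL} adds a measure of the velocity spread to a primitive of $\psi$ evaluated at the size of the flock, and shows that the sum decreases. See \cite{Sh} for a recent compact-support theorem with rough weights.

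Without compact support, no positive lower bound on the interactions is available. The usual goal is then \emph{weak flocking}: the spatial variance stays bounded and the velocity variance $\cV(t)$ tends to zero. We ask which data flock, which data flock weakly, and how fast $\cV$ decays.

\subsection{Previous results for noncompactly supported data}
Chen and Yin \cite{CY} constructed weak solutions with noncompact support. Unbounded positions with bounded velocities were studied in \cite{WX,HWX}. Ha and Wang \cite{HW} allowed both variables to be unbounded. Using time-varying effective regions, they proved weak flocking for $\beta<1$ under polynomial or exponential moment conditions. Their result for $\beta=1$ requires bounded velocities, an exponential spatial moment and a large enough coupling. They also proved uniqueness, and in \cite{HWs} stability, when the velocity has an exponential moment.

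The closest work is that of Markou \cite{M}, which treats $0<\beta<1$. Assuming a second spatial moment and a velocity moment of order $m>2/(1-\beta)$, he proves weak flocking and the bound
\begin{equation}\label{eq:Markou}
\sup_{t\ge0}|X_t|\le C\bigl(1+|x|+|v|^{1/(1-\beta)}\bigr)
\end{equation}
for the centered characteristic starting at $(x,v)$ \cite[Theorem 2.3]{M}. If $e^{a|x|^p+b|v|^q}$ is integrable, he deduces a uniform spatial exponential moment of order $\sigma=\min\{p,(1-\beta)q\}$ and the rate $\cV(t)\le C\exp(-ct^{\sigma/(\sigma+\beta)})$ for some $c>0$ \cite[Theorem 2.5]{M}. An atomic example with bounded velocities shows that the exponent is optimal when $\sigma=p$. He leaves open the critical moment $m=2/(1-\beta)$, optimality for smooth positive densities, optimality when the velocity tail determines $\sigma$, and confinement at $\beta=1$.

\subsection{Motivation and main results}
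The flocking proofs just described pass through the spatial variance. The variance, however, can be driven to infinity by fast particles of very small total mass while the rest of the flock stays together. We separate the two issues.

Our first result, Theorem~\ref{thm:flock}, is that flocking itself needs only $\int|v|\dd f_0<\infty$ and $\int_0^\infty\psi=\infty$. The velocities align, and almost every characteristic has finite length relative to a common moving center. The first moment also suffices for existence and uniqueness for a class of weights containing \eqref{eq:psibeta} (Theorem~\ref{thm:wp}).

Our second result, Theorem~\ref{thm:conf}, bounds the characteristics from both sides for $0<\beta\le1$. In particular, \eqref{eq:Markou} can be reversed. This leads to Theorem~\ref{thm:iff}: for $\beta<1$,
\[
\text{weak flocking holds}\quad\Longleftrightarrow\quad\int\bigl(|x|^2+|v|^{2/(1-\beta)}\bigr)\dd f_0<\infty .
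\]
At $\beta=1$ a critical coupling strength appears. If $f_0$ is proportional to $\rho(x)e^{-b|v|}$ and $\rho$ has a second moment, weak flocking holds exactly when $\kappa>2/b$.

Our third result, Theorem~\ref{thm:rate}, gives the best constants in the tail and decay estimates of \cite[Theorem 2.5]{M}, and the corresponding decay law at $\beta=1$. For the standard Gaussian datum on $\R^{2d}$, in every dimension, it gives
\[
\log\cV(t)\sim-3\cdot2^{1/3}\kappa^{4/3}\,t^{2/3}\quad(\beta=\tfrac12),\qquad
\log\cV(t)\sim-\tfrac12\kappa^2(\log t)^2\quad(\beta=1).
\]

Several ingredients come from earlier work. Our Lyapunov functional is modeled on \cite{HL}, and the formula in \eqref{eq:H} for an average over a quantile is that of Rockafellar and Uryasev \cite{RU}. Localizing the dissipation to a ball follows \cite{HW,M}. Adding the speed of a characteristic to a primitive of $\psi$ is the method of \cite[Lemma 5.3]{M}; for $d=1$ it reflects the conserved quantity used in \cite{HPZ}. Lower bounds from distant particles appear in \cite[Section 7]{M}. The main new steps are the $L^1$ dissipation inequality of Lemma~\ref{lem:median}, its coupling to a quantile, and the commutator estimate in Proposition~\ref{prop:J}.

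Section~\ref{sec:setting} contains the statements and Section~\ref{sec:wp} the well-posedness proof. Sections~\ref{sec:median} and~\ref{sec:flock} prove unconditional flocking. Section~\ref{sec:conf} treats confinement and weak flocking. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds on the rate, and Section~\ref{sec:disc} lists what remains open.

\section{Setting and main theorems}\label{sec:setting}
Throughout, $d\ge1$, $\kappa>0$, and $\mu=f_0$ is a Borel probability measure on $\R^{2d}$ with $\int|v|\dd\mu<\infty$. By Galilean invariance we assume
\[
\int v\dd\mu=0 .
\]
We write $z=(x,v)$ for a label and $\|\cdot\|_k$ for the norm of $L^k(\mu)$. A prime on a function of the label means evaluation at a second label $z'$. We set $\hat v=v/|v|$, with $\hat0=0$. Constants may depend on $\mu,\kappa,\psi$ and fixed exponents, but not on $t$ or $z$. We always assume that
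\begin{equation}\label{eq:K1}
\psi:[0,\infty)\to(0,1]\ \text{ is continuous and nonincreasing},\qquad\int_0^\infty\psi=\infty,
\end{equation}
and we put $\Psi(r)=\int_0^r\psi(|s|)\dd s$ for $r\in\R$.

\begin{definition}
A Lagrangian solution is a measurable map $(t,z)\mapsto(X_t(z),V_t(z))$ such that $\|V_t\|_1$ is locally bounded and, for $\mu$-a.e.\ $z$, the equations
\begin{equation}\label{eq:char}
\dot X_t=V_t,\qquad\dot V_t=\kappa\int\psi(|X_t-X_t'|)(V_t'-V_t)\dd\mu',\qquad(X_0,V_0)=z
\end{equation}
hold in integral form. We set $f_t=(X_t,V_t)_\#\mu$ and $\cV(t)=\|V_t\|_2^2$.
\end{definition}

\begin{theorem}[Existence and uniqueness]\label{thm:wp}
Suppose also that $\psi$ is Lipschitz and $|\frac{\dd\psi}{\dd r}|\le\Lambda$ a.e., where $\Lambda$ is bounded, nonincreasing and integrable on $[0,\infty)$. Then there is exactly one global Lagrangian solution.
\end{theorem}

The weights \eqref{eq:psibeta} satisfy this hypothesis with $\Lambda(r)=\jb r^{-1-\beta}$. The next theorem applies to any Lagrangian solution and uses only \eqref{eq:K1}.

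\begin{theorem}[Unconditional flocking]\label{thm:flock}
Choose $R_0>0$ with $\mu\{|x|\le R_0\}\ge7/8$, and define $R$ by
\[
\Psi(2R)=\Psi(2R_0)+32\kappa^{-1}\|v\|_1 .
\]
There is a Lipschitz curve $\gamma$, with $\gamma(0)=0$ and $\dot\gamma(t)\to0$, such that the function $\ell_\infty(z)=|x|+\int_0^\infty|V_t(z)-\dot\gamma(t)|\dd t$ satisfies
\begin{equation}\label{eq:length}
\mu\{\ell_\infty\le R\}\ge\frac34,\qquad
\int\bigl[\Psi(R+\ell_\infty)-\Psi(R+|x|)\bigr]\dd\mu\le\frac2\kappa\|v\|_1 .
\end{equation}
In particular, $X_t-\gamma(t)$ converges $\mu$-a.e.\ to a finite limit $Y_\infty$. Moreover, $\|V_t\|_m\to0$ for every $m\in[1,\infty)$ with $v\in L^m(\mu)$. Hence $(X_t-\gamma(t),V_t)_\#\mu$ converges narrowly to $(Y_\infty)_\#\mu\otimes\delta_0$.
\end{theorem}

\begin{remark}
The first moment is needed even to define the force when the spatial support is bounded. The divergence of $\int\psi$ is needed as well. For two equal masses on a line at signed distance $\xi$, the quantity $\dot\xi+\kappa\Psi(\xi)$ is conserved, so fast particles do not align if $\Psi$ is bounded.
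\end{remark}

In the remaining theorems $\psi=\psi_\beta$ with $0<\beta\le1$, and $\alpha=1-\beta$. Then $\Psi(r)=r^\alpha/\alpha+O(1)$ on $[0,\infty)$ if $\beta<1$, and $\Psi=\operatorname{arsinh}$ if $\beta=1$. Define the \emph{stopping radius} $L=L(z)$ by
\begin{equation}\label{eq:L}
\Psi(L)=\Psi(|x|)+\frac{|v|}\kappa .
\end{equation}
This is the radius at which a test particle moving radially outward would be stopped by a unit mass fixed at the origin. Up to constant factors,
\[
1+L\asymp1+|x|+|v|^{1/(1-\beta)}\quad(\beta<1),\qquad1+L\asymp\jb xe^{|v|/\kappa}\quad(\beta=1).
\]

\begin{theorem}[Two-sided control of characteristics]\label{thm:conf}
Let $0<\beta\le1$, and suppose that $L\in L^k(\mu)$ for some $k\in(1,\infty)$. Then $\int_0^\infty\|V_t\|_1\dd t<\infty$, the positions $X_t$ converge a.e.\ and in $L^k(\mu)$ to a limit $X_\infty$, and for $\mu$-a.e.\ $z$,
\begin{equation}\label{eq:twosided}
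\Psi(x\cdot\hat v)+\frac{|v|}\kappa-C\le\Psi(|X_\infty|)\le\sup_{t\ge0}\Psi(|X_t|)\le\Psi(|x|)+\frac{|v|}\kappa+C .
\end{equation}
In particular, $\sup_t|X_t|\le C(1+L)$. If $\beta<1$, then $1+\sup_t|X_t|\asymp1+L$.
\end{theorem}

We call $\mu$ \emph{isotropic} if it is invariant under $(x,v)\mapsto(x,Ov)$ for every orthogonal matrix $O$.

\begin{theorem}[Criterion for spatial cohesion]\label{thm:iff}
Let $1<k<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0<\beta<1$, then $\sup_t\|X_t\|_k<\infty$ if and only if $\int(|x|^k+|v|^{k/(1-\beta)})\dd\mu<\infty$.
\item If $\beta=1$, then $\sup_t\|X_t\|_k<\infty$ whenever $\int\jb x^ke^{k|v|/\kappa}\dd\mu<\infty$. The converse holds if $\mu$ is isotropic or has bounded spatial support.
\end{enumerate}
For $k=2$, the same statements hold with weak flocking in place of $\sup_t\|X_t\|_2<\infty$.
\end{theorem}

For the last theorem, fix $a,b,p,q>0$ and put $Q(z)=a|x|^p+b|v|^q$. We use the conditions
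\begin{align}
&\int e^{\theta Q}\dd\mu<\infty&&\text{for every }\theta<1,\label{eq:U}\\
&\mu\ge c_\theta\,e^{-\theta Q}\dd x\dd v&&\text{for every }\theta>1\text{ and some }c_\theta>0.\label{eq:Lo}
\end{align}
Both hold for the smooth positive density proportional to $\exp(-a\jb x^p-b\jb v^q)$. When $\beta<1$, set
\[
\sigma=\min\{p,\alpha q\},\qquad\vartheta=\frac\sigma{\sigma+\beta},\qquad\tilde b=b\Bigl(\frac\kappa\alpha\Bigr)^q,
\]
\begin{equation}\label{eq:astar}
a_*=\begin{cases}a,&p<\alpha q,\\ \tilde b,&p>\alpha q,\\ \min_{0\le s\le1}\bigl[as^q+\tilde b(1-s)^q\bigr],&p=\alpha q,\end{cases}
\end{equation}
\begin{equation}\label{eq:cstar}
c_*=\min_{r>0}\bigl(a_*r^\sigma+2\kappa r^{-\beta}\bigr)=(\sigma+\beta)\Bigl(\frac{a_*}\beta\Bigr)^{1-\vartheta}\Bigl(\frac{2\kappa}\sigma\Bigr)^\vartheta .
\end{equation}

\begin{theorem}[Exact tails and alignment rates]\label{thm:rate}
\leavevmode
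\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $0<\beta<1$. Under \eqref{eq:U},
\[
\int\sup_{t\ge0}e^{a_1|X_t|^\sigma}\dd\mu<\infty\quad\text{for all }a_1<a_*,\qquad\limsup_{t\to\infty}\frac{\log\cV(t)}{t^\vartheta}\le-c_* .
\]
If \eqref{eq:Lo} also holds, then
\[
\int e^{a_1|X_\infty|^\sigma}\dd\mu=\infty\quad\text{for all }a_1>a_*,\qquad\lim_{t\to\infty}\frac{\log\cV(t)}{t^\vartheta}=-c_* .
\]
\item Let $\beta=1$ and $q>1$. Under \eqref{eq:U}, $\limsup_{t\to\infty}(\log t)^{-q}\log\cV(t)\le-b\kappa^q$. If \eqref{eq:Lo} also holds, then the limit exists and equals $-b\kappa^q$, and $X_\infty$ has no exponential moment of any positive order.
\item Let $\beta=1$. If the initial velocities are bounded and $\int e^{a|x|^p}\dd\mu<\infty$, then $\int\sup_te^{a_1|X_t|^p}\dd\mu<\infty$ and $\cV(t)\le C\exp(-ct^{p/(p+1)})$ for some $a_1,c>0$.
\end{enumerate}
\end{theorem}

\section{Existence and uniqueness of Lagrangian solutions}\label{sec:wp}
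For a Lagrangian solution, set
\[
M(t)=\|V_t\|_1,\qquad J(t)=\int_0^tM(s)\dd s,
\]
\[
\cA_t(y)=\int\psi(|y-X_t'|)\dd\mu',\qquad\cB_t(y)=\int\psi(|y-X_t'|)V_t'\dd\mu' .
\]
The velocity equation then reads
\begin{equation}\label{eq:damp}
\dot V_t=-\kappa\cA_t(X_t)V_t+\kappa\cB_t(X_t),\qquad0<\cA_t\le1,\quad|\cB_t|\le M(t).
\end{equation}

\begin{lemma}[Finite-time control]\label{lem:basic}
For a.e.\ $z$, the curve $V_t(z)$ is $C^1$ and $|V_t|\le|v|+\kappa J(t)$. On bounded time intervals, $|V_t|+|\dot V_t|\le C_T(1+|v|)$. Moreover $\int V_t\dd\mu=0$, and $\int G(V_t)\dd\mu$ is nonincreasing for every convex $G:\R^d\to[0,\infty)$.
\end{lemma}
\begin{proof}
The bounds follow from \eqref{eq:damp} by variation of constants, and dominated convergence gives the continuity of $\dot V_t$. We may therefore differentiate under the integral. Antisymmetry gives conservation of momentum. For smooth, Lipschitz, convex $G$,
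\[
\frac{\dd}{\dd t}\int G(V_t)\dd\mu=-\frac\kappa2\iint\psi(|X_t-X_t'|)\bigl(\nabla G(V_t)-\nabla G(V_t')\bigr)\cdot(V_t-V_t')\dd\mu\dd\mu'\le0 .
\]
Mollification and monotone approximation give the general case.
\end{proof}

The obstacle to uniqueness is that the spatial Lipschitz constant of the force grows like $|v|$. We compensate by integrating in time, since a fast particle passes a slow one quickly. This device is familiar from the Vlasov--Poisson system \cite{Sc}.

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Let $m_0=1+\|v\|_1$, $\omega(z)=m_0+|v|$ and $T\le\min\{1,1/(27\kappa)\}$. Consider the closed set
\[
\mathcal S=\Bigl\{V\in L^1\bigl(\mu;C([0,T];\R^d)\bigr):\ \sup_{t\le T}|V_t-v|\le\omega/8\ \text{ a.e.}\Bigr\}.
\]
For $V\in\mathcal S$, put $X_t=x+\int_0^tV_s\dd s$ and
\[
(\Gamma V)_t=v+\kappa\int_0^t\!\!\int\psi(|X_s-X_s'|)(V_s'-V_s)\dd\mu'\dd s .
\]
Since $|V_t|\le9\omega/8$ and $\int\omega\dd\mu\le2m_0\le2\omega$, the map $\Gamma$ sends $\mathcal S$ into itself.

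Take $V,\tilde V\in\mathcal S$, and set $\Delta=\sup_t|V_t-\tilde V_t|$, $\xi=X-X'$ and $\tilde\xi=\tilde X-\tilde X'$. Then
\[
\bigl|\psi(|\xi|)-\psi(|\tilde\xi|)\bigr|\le T(\Delta+\Delta')\bigl(\Lambda(|\xi|)+\Lambda(|\tilde\xi|)\bigr).
\]
Consequently
\[
\sup_t|\Gamma V-\Gamma\tilde V|\le\kappa T\int(\Delta+\Delta')(1+I)\dd\mu',\qquad
I=\int_0^T\bigl(\Lambda(|\xi|)+\Lambda(|\tilde\xi|)\bigr)|V-V'|\dd t .
\]
We claim that $I\le C\min\{\omega,\omega'\}$, with $C$ depending only on $\Lambda$. By symmetry, assume $\omega'\le\omega$. If $\omega\le20\omega'$, the claim follows from $|V-V'|\le24\omega'$. If $\omega>20\omega'$, then $|v|\ge19\omega/20$. In this case $|V-V'|\le2\omega$, while both $\xi\cdot\hat v$ and $\tilde\xi\cdot\hat v$ increase at speed at least $\omega/2$. Since $\Lambda(|\xi|)\le\Lambda(|\xi\cdot\hat v|)$, a change of variables gives $I\le16\int_0^\infty\Lambda$. This proves the claim.

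Bounding $\min\{\omega,\omega'\}$ by $\omega'$ in the term with $\Delta$, and by $\omega$ in the term with $\Delta'$, we obtain
\[
\int\sup_t|\Gamma V-\Gamma\tilde V|\dd\mu\le C\kappa Tm_0\int\Delta\dd\mu .
\]
Thus $\Gamma$ is a contraction when $T$ is small in terms of $\kappa,\Lambda,m_0$. By Lemma~\ref{lem:basic}, any Lagrangian solution has $M(t)\le m_0$ and $|V_t-v|\le2\kappa t\omega$ on $[0,T]$, so it belongs to $\mathcal S$. Since $M$ does not increase, we can repeat the argument from $(X_T,V_T)$ with the same time step.
\end{proof}

\section{The median velocity and the main localization estimate}\label{sec:median}
Define
\[
E(t)=\min_{c\in\R^d}\int|V_t-c|\dd\mu .
\]
Let $c(t)$ be the minimizer of least norm, and put $U_t=V_t-c(t)$. The function $c$ is Borel, since it is the pointwise limit as $\varepsilon\downarrow0$ of the minimizers of $\int|V_t-c|\dd\mu+\varepsilon|c|^2$, which are continuous in $t$. The function $E$ is locally Lipschitz. Because $\int V_t\dd\mu=0$,
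\begin{equation}\label{eq:EM}
|c(t)|\le E(t),\qquad E(t)\le M(t)\le2E(t).
\end{equation}

\begin{lemma}[Dissipation about the median]\label{lem:median}
Suppose that $E$ is differentiable at $t>0$, and that $y\in\R^d$ and $r\ge0$ satisfy $\mu\{|X_t-y|\le r\}\ge3/4$. Then
\begin{equation}\label{eq:median}
-\dot E(t)\ge\frac\kappa2\int\psi(|X_t-y|+r)\,|U_t|\dd\mu .
\end{equation}
In particular, $E$ is nonincreasing.
\end{lemma}
\begin{proof}
Minimality of $c(t)$ implies $|\int\hat U_t\dd\mu|\le\mu\{U_t=0\}$. Let $n=\hat U_t$ where $U_t\ne0$, and give $n$ a suitable constant value where $U_t=0$. We obtain a field with
\[
|n|\le1,\qquad\int n\dd\mu=0,\qquad n\cdot U_t=|U_t| .
\]
For every $s$ we have $E(s)\ge\int n\cdot V_s\dd\mu$, with equality at $s=t$. The derivatives of the two sides therefore agree at $t$. Exchanging the labels in one term gives
\[
-\dot E(t)=\kappa\iint\psi(|X_t-X_t'|)\,n\cdot(U_t-U_t')\dd\mu\dd\mu'
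=\kappa\iint\psi(|X_t-X_t'|)\bigl(|U_t|-n'\cdot U_t\bigr)\dd\mu\dd\mu' .
\]
The last integrand is nonnegative, so we may restrict $z'$ to $B=\{|X_t-y|\le r\}$. There the weight is at least $\psi(|X_t-y|+r)$. Finally, $|\int_Bn\dd\mu|=|\int_{B^c}n\dd\mu|\le1/4$, so
\[
\int_B\bigl(|U_t|-n'\cdot U_t\bigr)\dd\mu'\ge\tfrac12|U_t| .\qedhere
\]
\end{proof}

The right side of \eqref{eq:median} is linear in the velocity and has no tail error. This is why no higher moments are needed below.

\section{Unconditional flocking}\label{sec:flock}
Set
\[
\gamma(t)=\int_0^tc(s)\dd s,\qquad Y_t=X_t-\gamma(t),\qquad\ell_t=|x|+\int_0^t|U_s|\dd s,
\]
so that $|Y_t|\le\ell_t$. Let $\Omega_0=\{|x|\le R_0\}$ and $\Theta(r)=\frac12\Psi(2r)$. In place of the diameter of the flock we use
\begin{equation}\label{eq:H}
H(t)=\min_{r\ge0}\Bigl\{\frac18\Theta(r)+\int_{\Omega_0}\bigl(\Theta(\ell_t)-\Theta(r)\bigr)_+\dd\mu\Bigr\}.
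\end{equation}
Since $\Theta$ is an increasing bijection of $[0,\infty)$, the minimum is attained at some $\rho(t)$. The right derivative with respect to the variable $\Theta(r)$ is nonnegative at the minimum. Hence $\mu(\Omega_0\cap\{\ell_t>\rho(t)\})\le1/8$, and
\begin{equation}\label{eq:quantile}
\mu\{\ell_t\le\rho(t)\}\ge\frac34 .
\end{equation}

\begin{lemma}[The Lyapunov functional]\label{lem:lyap}
The function $E+\frac\kappa2H$ is nonincreasing.
\end{lemma}
\begin{proof}
The function $H$ is Lipschitz, because $\Theta$ is $1$-Lipschitz and $\|U_t\|_1\le E(0)$. Let $t$ be a Lebesgue point of $c$ at which $E$ and $H$ are differentiable. For a.e.\ $z$, the function $\ell_s(z)$ has derivative $|U_t(z)|$ at $s=t$, and its difference quotients are dominated by $C(1+|v|)$. Use $r=\rho(t)$ as a competitor in $H(t+h)$ and let $h\downarrow0$. This gives
\[
\dot H(t)\le\int_{\{\ell_t\ge\rho(t)\}}\psi(2\ell_t)|U_t|\dd\mu\le\int\psi(|Y_t|+\rho(t))|U_t|\dd\mu\le-\frac2\kappa\dot E(t).
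\]
The last step is Lemma~\ref{lem:median} with $y=\gamma(t)$, which applies by \eqref{eq:quantile}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flock}]
Taking $r=R_0$ shows that $H(0)\le\Theta(R_0)/8$. Hence
\[
\tfrac18\Theta(\rho(t))\le H(t)\le\tfrac18\Theta(R_0)+2\kappa^{-1}\|v\|_1 ,
\]
which says that $\rho(t)\le R$. By \eqref{eq:quantile} and the monotonicity of $\ell_t$, we get $\mu\{\ell_\infty\le R\}\ge3/4$. Lemma~\ref{lem:median} now applies with the fixed radius $R$, and yields
\begin{equation}\label{eq:D}
\int_0^\infty D(t)\dd t\le\frac2\kappa\|v\|_1,\qquad D(t):=\int\psi(|Y_t|+R)|U_t|\dd\mu .
\end{equation}
Since $\frac{\dd}{\dd t}\Psi(R+\ell_t)\le\psi(R+|Y_t|)|U_t|$, this proves \eqref{eq:length}. As $\Psi$ is unbounded, $\ell_\infty$ is finite a.e., and $Y_t$ converges a.e.

For every $r$ we have $\int_0^\infty\int_{\{\ell_\infty\le r\}}|U_t|\dd\mu\dd t\le r$. Therefore
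\[
\lim_{t\to\infty}E(t)\le\sup_{t\ge0}\int_{\{\ell_\infty>r\}}|U_t|\dd\mu .
\]
If $v\in L^m(\mu)$, Lemma~\ref{lem:basic} with $G(v)=(|v|-N)_+^m$ shows that $|V_t|^m$ is uniformly integrable. We use this first with $m=1$ and let $r\to\infty$, obtaining $E(t)\to0$. By \eqref{eq:EM}, $M(t)\to0$ and $c(t)\to0$. Uniform integrability then gives $\|V_t\|_m\to0$.
\end{proof}

\section{Spatial characteristic confinement and weak flocking}\label{sec:conf}
From now on $\psi=\psi_\beta$, with $0<\beta\le1$. We show that each of the conditions $L\in L^k$ and $\sup_t\|X_t\|_k<\infty$ implies $J(\infty)<\infty$. Once this is known, the characteristics can be analyzed one at a time.

\subsection{Integrability of the velocity fluctuations}

\begin{proposition}\label{prop:J}
If $L\in L^k(\mu)$ for some $k>1$, then $J(\infty)<\infty$.
\end{proposition}
\begin{proof}
\emph{Step 1: the frame of a bounded core.}
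Let $\theta=1/k$. By Theorem~\ref{thm:flock}, we can choose $r\ge\max\{1,R\}$ such that $K=\{\ell_\infty\le r\}$ has $\mu(K)>\theta$. Set
\[
\bar v(t)=\frac1{\mu(K)}\int_KV_t\dd\mu,\qquad W_t=V_t-\bar v(t).
\]
With $D$ as in \eqref{eq:D}, we have $\int_K|U_t|\dd\mu\le CD(t)$. For $z\in K$ and any $z'$, we also have $\psi(|Y_t-Y_t'|)\le C\psi(|Y_t'|+R)$, so $|\dot V_t|\le\kappa|U_t|+CD(t)$ on $K$. It follows that
\begin{equation}\label{eq:core}
|\bar v-c|+|\dot{\bar v}|+\int_K|W|\dd\mu+\int\psi(|Y|+r)|W|\dd\mu\le CD .
\end{equation}
On $K^c$ define
\[
h=|W|+\theta\kappa\Psi(|Y|+r).
\]
For a.e.\ $t$,
\[
\frac{\dd}{\dd t}|W|\le\kappa\int\psi(|Y-Y'|)(|W'|-|W|)\dd\mu'+|\dot{\bar v}|,\qquad\frac{\dd}{\dd t}|Y|\le|W|+|\bar v-c| .
\]
For $z'\in K$ the weight is at least $\psi(|Y|+r)$. With $\varepsilon_0=\kappa(\mu(K)-\theta)>0$, \eqref{eq:core} thus gives
\begin{equation}\label{eq:hdot}
\dot h\le\kappa\int_{K^c}\psi(|Y-Y'|)(|W'|-|W|)\dd\mu'-\varepsilon_0\psi(|Y|+r)|W|+CD .
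\end{equation}

\emph{Step 2: the test function.}
Let $\varphi(h)=h^{\beta/\alpha}$ if $\beta<1$, and $\varphi(h)=e^{h/(\theta\kappa)}$ if $\beta=1$. In both cases
\begin{equation}\label{eq:phipsi}
\varphi(h)\,\psi(|Y|+r)\ge c_0>0 .
\end{equation}
Put $\varphi_N=\min\{\varphi,N\}$ and $\Phi_N(h)=\int_0^h\varphi_N$. Uniformly in $N$, we have $\varphi_N\le C(1+\Phi_N)$. At $t=0$ we have $h\le C+|v|+\theta\kappa\Psi(|x|)$, so $\Phi_N(h)\le C(1+L)^k$. Finally, for $0<h'<h$,
\begin{equation}\label{eq:ratio}
1-\frac{\varphi_N(h')}{\varphi_N(h)}\le1-\frac{\varphi(h')}{\varphi(h)}\le\begin{cases}C(h-h')/h,&\beta<1,\\C(h-h'),&\beta=1.\end{cases}
\end{equation}

\emph{Step 3: the commutator.}
Multiply \eqref{eq:hdot} by $\varphi_N(h)$ and integrate over $K^c$. After symmetrization, the nonlocal term is $\kappa$ times
\[
\mathcal C=\iint_{(K^c\times K^c)\cap\{h>h'\}}\psi(|Y-Y'|)\bigl(\varphi_N(h)-\varphi_N(h')\bigr)\bigl(|W'|-|W|\bigr)\dd\mu\dd\mu' .
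\]
Only pairs with $|W'|>|W|$ can contribute positively. For such a pair, $h>h'$ forces $\delta:=|Y|-|Y'|>0$, and
\[
h-h'\le\theta\kappa\,\psi(|Y'|+r)\,\delta,\qquad\psi(|Y-Y'|)\le\psi(\delta).
\]
We always have $\delta\psi(\delta)\le\Psi(\delta)\le h/(\theta\kappa)$, and for $\beta=1$ we also have $\delta\psi(\delta)\le1$. By \eqref{eq:ratio}, the integrand is therefore at most $C\varphi_N(h)\psi(|Y'|+r)|W'|$. The two variables have separated, and \eqref{eq:core} gives
\[
\mathcal C\le CD\int_{K^c}\varphi_N(h)\dd\mu .
\]

\emph{Step 4: conclusion.}
The function $F_N=\int_{K^c}\Phi_N(h)\dd\mu$ is locally Lipschitz, since $\Phi_N$ is Lipschitz and $|\dot h|\le C_T(1+|v|)$. We have shown that
\[
\dot F_N+\varepsilon_0\int_{K^c}\varphi_N(h)\psi(|Y|+r)|W|\dd\mu\le CD\,(1+F_N).
\]
Since $D$ is integrable and $F_N(0)\le C$, Gr\"onwall's lemma bounds $F_N$, and then the time integral of the second term, uniformly in $N$. Monotone convergence and \eqref{eq:phipsi} give $\int_0^\infty\int_{K^c}|W|\dd\mu\dd t<\infty$. The integral over $K$ is finite by \eqref{eq:core}. We conclude with $M\le2E\le2\|W\|_1$.
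\end{proof}

\subsection{Estimates along a characteristic}
Let $S_t=|x|+\int_0^t|V_s|\dd s$, so that $|X_t|\le S_t$.

\begin{lemma}[Upper bound]\label{lem:up}
Suppose that $J(\infty)<\infty$ and $x\in L^1(\mu)$, and set $R_1=1+\|x\|_1+J(\infty)$. Then
\begin{equation}\label{eq:Alow}
\cA_t(y)\ge(R_1+|y|)^{-\beta},
\end{equation}
and $\Psi(S_\infty)\le\Psi(L)+C$ a.e.
\end{lemma}
\begin{proof}
We have $\psi(|y-X_t'|)\ge(1+|y|+|X_t'|)^{-\beta}$ and $1+\|X_t\|_1\le R_1$. Jensen's inequality gives \eqref{eq:Alow}. By \eqref{eq:damp},
\[
\frac{\dd}{\dd t}\Bigl(|V_t|+\kappa\int_0^{S_t}(R_1+s)^{-\beta}\dd s\Bigr)\le\kappa M(t).
\]
Integrate in time, and use $0\le\psi(s)-(R_1+s)^{-\beta}\le C\jb s^{-1-\beta}$.
\end{proof}

For the lower bounds, fix a label with $v\ne0$ and write
\[
\xi(t)=X_t\cdot\hat v,\qquad u(t)=V_t\cdot\hat v=\dot\xi(t).
\]

\begin{lemma}[Lower bound]\label{lem:low}
Suppose that $\sup_t\|X_t\|_k<\infty$ for some $k>1$, and let $k_1=\min\{k,1+\beta\}$. Then
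\begin{equation}\label{eq:Aup}
\cA_t(y)\le\psi(|y|)+C\jb y^{-k_1}.
\end{equation}
If $u\ge0$ on $[0,t]$, then
\begin{equation}\label{eq:ulow}
u(t)\ge|v|-\kappa\bigl[\Psi(\xi(t))-\Psi(\xi(0))\bigr]-\kappa J(t)-C .
\end{equation}
Suppose in addition that $J(\infty)<\infty$. For $0<u_0\le|v|$, let $\tau$ be the first time at which $u=u_0$. Then, for a.e.\ such label, $\tau<\infty$ and
\begin{equation}\label{eq:Xlow}
\Psi(|X_t|)\ge\Psi(x\cdot\hat v)+\frac{|v|}\kappa-C(1+u_0)\qquad(t\ge\tau).
\end{equation}
\end{lemma}
\begin{proof}
Where $|X_t'|\le|y|/2$, we have $\psi(|y-X_t'|)\le\psi(|y|)+C\jb y^{-1-\beta}|X_t'|$. The other labels have mass at most $C\jb y^{-k}$. This proves \eqref{eq:Aup}. As $|\xi|\le|X_t|$, it follows that, while $u\ge0$,
\[
\dot u\ge-\kappa\bigl(\psi(|\xi|)+C\jb\xi^{-k_1}\bigr)\dot\xi-\kappa M .
\]
Since $k_1>1$, integration gives \eqref{eq:ulow}.

If $J(\infty)<\infty$, then $\int_0^\infty|V_t|\dd t<\infty$ a.e., so $\tau$ is finite. Inequality \eqref{eq:ulow} gives \eqref{eq:Xlow} at $t=\tau$. By \eqref{eq:damp}, the component of $V_t$ orthogonal to $\hat v$ has norm at most $\kappa J(\infty)$. Hence $|V_\tau|\le u_0+\kappa J(\infty)$. Integrating $\frac{\dd}{\dd t}|V_t|\le-\kappa\cA_t(X_t)|V_t|+\kappa M$ then gives
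\[
\kappa\int_\tau^\infty\cA_t(X_t)|V_t|\dd t\le u_0+2\kappa J(\infty).
\]
By \eqref{eq:Alow}, $\psi(|X_t|)\le C\cA_t(X_t)$. Thus $\Psi(|X_t|)$ varies by at most $C(1+u_0)$ after time $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conf}]
Proposition~\ref{prop:J} and Lemma~\ref{lem:up} give the upper bound in \eqref{eq:twosided}, as well as $S_\infty\le C(1+L)$. Convergence a.e.\ and in $L^k$ follows. Now Lemma~\ref{lem:low} applies. Taking $u_0=\min\{1,|v|\}$ gives the lower bound, which is trivial for $v=0$. That lower bound implies
\begin{equation}\label{eq:reverse}
\Psi(L)\le2\Psi(|x|)+\Psi(|X_\infty|)+C .
\end{equation}
For $\beta<1$, this yields $L\le C(1+|x|+|X_\infty|)$, proving the last assertion.
\end{proof}

\subsection{Necessity of the moment condition}

\begin{proposition}\label{prop:nec}
If $\sup_t\|X_t\|_k<\infty$ for some $k>1$, then $J(\infty)<\infty$.
\end{proposition}
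\begin{proof}
\emph{Step 1: fast particles are rare.}
Let $\beta_1=\beta$ if $\beta<1$, and choose $\beta_1\in(1/k,1)$ if $\beta=1$. Then $\Psi(r)\le Cr^{1-\beta_1}$ for $r\ge0$. For $t\ge1$ and a large constant $C_1$, set
\[
\lambda(t)=C_1\bigl(J(t)+t^{1/\beta_1-1}\bigr).
\]
Suppose that $|v|\ge\lambda(t)$. As long as $u\ge0$ and $s\le t$, Lemma~\ref{lem:basic} gives $0\le\xi(s)-\xi(0)\le2|v|t$. Therefore
\[
\Psi(\xi(s))-\Psi(\xi(0))\le2\Psi(|v|t)\le CC_1^{-\beta_1}|v| .
\]
If $C_1$ is large, \eqref{eq:ulow} and continuity imply $u\ge|v|/2$ on all of $[0,t]$. Hence $|X_t-x|\ge|v|t/2$, and
\begin{equation}\label{eq:fast}
\int_{\{|v|\ge\lambda(t)\}}|v|\dd\mu\le\int_{\{|v|\ge\lambda(t)\}}|v|^k\dd\mu\le Ct^{-k}.
\end{equation}

\emph{Step 2: localization.}
Let $r(t)=\varepsilon t^{1/\beta}$, with $\varepsilon$ so small that $\kappa\psi(2r(t))\ge4/t$ for large $t$. The set $B_t=\{|X_t|>r(t)\}$ has mass at most $Ct^{-k/\beta}$. For a.e.\ large $t$, Lemma~\ref{lem:median} with $y=0$ gives
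\[
E(t)\le-\frac t2\dot E(t)+\int_{B_t}|U_t|\dd\mu .
\]
We have $|U_t|\le|v|+\kappa J(t)+E(0)$. Splitting the integral at $|v|=\lambda(t)$ and using \eqref{eq:fast}, we get
\[
\int_{B_t}|U_t|\dd\mu\le C\bigl(t^{-k}+t^{1/\beta_1-1-k/\beta}\bigr)+CJ(t)\,t^{-k/\beta}.
\]
All three powers of $t$ are integrable at infinity. Integrate over $[T,t]$, and use $-\int_T^ts\dot E\dd s\le TE(T)+\int_T^tE\dd s$. This yields
\[
J(t)-J(T)\le2\int_T^tE\dd s\le2TE(T)+C+CJ(t)\int_T^\infty s^{-k/\beta}\dd s,
\]
with $C$ independent of $T$. For large $T$, the last term can be absorbed into the left side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Both moment conditions are equivalent to $L\in L^k(\mu)$, so they are sufficient by Theorem~\ref{thm:conf}.

Conversely, assume $\sup_t\|X_t\|_k<\infty$. By Proposition~\ref{prop:nec}, $X_t$ converges a.e., and Fatou's lemma gives $X_\infty\in L^k$. Lemma~\ref{lem:low} gives the first inequality in \eqref{eq:twosided}, and hence \eqref{eq:reverse}. If $\beta<1$, we conclude that $L\in L^k$. If $\beta=1$, we obtain
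\[
\int\exp\bigl(k\Psi(x\cdot\hat v)+k|v|/\kappa\bigr)\dd\mu<\infty .
\]
This is the required condition when $x$ is bounded. If $\mu$ is isotropic, then given $x$ and $|v|>0$, the event $x\cdot\hat v\ge|x|/2$ has conditional probability at least some $c_d>0$. On this event $\Psi(x\cdot\hat v)\ge\Psi(|x|)-\log2$. On $\{v=0\}$ we have $L=|x|$. Thus $L\in L^k$ in this case too.

Finally, the center of mass is constant, so the spatial variance is bounded exactly when $\sup_t\|X_t\|_2<\infty$. If $L\in L^2$, then $v\in L^2$, and Theorem~\ref{thm:flock} gives $\cV(t)\to0$.
\end{proof}

\section{Exponential tails and decay of the velocity variance}\label{sec:upper}
Assume that $L\in L^k(\mu)$ for some $k>1$, and that $v\in L^2(\mu)$. Define
\[
\nu(z)=\kappa\bigl(R_1+S_\infty(z)\bigr)^{-\beta},\qquad g(t)=\bigl\|(1+|v|)e^{-\nu t}\bigr\|_2 .
\]
By \eqref{eq:damp} and \eqref{eq:Alow},
\begin{equation}\label{eq:duhamel}
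|V_t|\le e^{-\nu t}|v|+\kappa\int_0^te^{-\nu(t-s)}M(s)\dd s .
\end{equation}
The following weighted renewal estimate transfers subexponential decay of $g$ to the solution without loss in the exponent.

\begin{proposition}\label{prop:transfer}
Let $\phi$ be continuous, increasing and concave on $[0,\infty)$, with $\phi(0)=0$ and $\dot\phi(t)\to0$. Set $w=e^\phi$. If $wg$ is bounded and integrable, then
\[
\int_0^\infty w(t)M(t)\dd t<\infty,\qquad\sup_{t\ge0}w(t)\sqrt{\cV(t)}<\infty .
\]
\end{proposition}
\begin{proof}
Concavity gives $w(t)\le w(s)w(t-s)$ for $0\le s\le t$. Let $G=\int_0^\infty wg\dd t$. Choose $r$ so large that $K=\{S_\infty\le r\}$ satisfies
\[
\mu(K^c)\le\tfrac14,\qquad2\kappa\mu(K^c)^{1/2}G\le\tfrac14 .
\]
With $c_r=\kappa\psi(2r)/2$, Lemma~\ref{lem:median} gives $E\le-\dot E/c_r+\int_{K^c}|U_t|\dd\mu$. Using $|c|\le E$, \eqref{eq:duhamel} and the Cauchy--Schwarz inequality, we get
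\[
\frac34E(t)\le-\frac{\dot E(t)}{c_r}+g(t)+2\kappa\mu(K^c)^{1/2}\int_0^tg(t-s)E(s)\dd s .
\]
Multiply by $w$ and integrate over $[0,T]$. Then $I_T=\int_0^TwE\dd t$ satisfies
\[
\frac34I_T\le\frac{E(0)}{c_r}+\frac1{c_r}\int_0^T\dot\phi\,wE\dd t+G+\frac14I_T .
\]
Since $\dot\phi\le c_r/4$ for large $t$, the remaining integral term is at most $C+I_T/4$. Hence $I_T$ is bounded, which proves the first claim. The $L^2$ norm of \eqref{eq:duhamel} now gives
\[
w(t)\sqrt{\cV(t)}\le\Bigl(\sup_sw(s)g(s)\Bigr)\Bigl(1+\kappa\int_0^\infty wM\dd s\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:rate}]
In all three cases $L$ and $v$ have moments of every order.

(i) Define $L_0$ by $L_0^\alpha=|x|^\alpha+\alpha|v|/\kappa$, so that $L/L_0\to1$ as $|z|\to\infty$. Writing $|x|^\alpha=sL_0^\alpha$ with $0\le s\le1$, we have
\[
Q=as^{p/\alpha}L_0^p+\tilde b(1-s)^qL_0^{\alpha q}.
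\]
The minimum over $s$ is $(a_*+o(1))L_0^\sigma$ as $L_0\to\infty$. Lemma~\ref{lem:up} gives $S_\infty\le(1+\varepsilon)L+C_\varepsilon$ for every $\varepsilon>0$. Hence \eqref{eq:U} implies
\begin{equation}\label{eq:expS}
\int(1+|v|)^2\exp\bigl(a_1(R_1+S_\infty)^\sigma\bigr)\dd\mu<\infty\qquad(0<a_1<a_*).
\end{equation}
This proves the tail bound. It also gives
\[
g(t)^2\le C\exp\Bigl(-\min_{r>0}\bigl(a_1r^\sigma+2\kappa tr^{-\beta}\bigr)\Bigr)=C\exp\bigl(-(a_1/a_*)^{1-\vartheta}c_*t^\vartheta\bigr).
\]
Proposition~\ref{prop:transfer} therefore applies with $\phi(t)=c_1t^\vartheta$ for every $0<c_1<c_*/2$. This proves the upper bound on $\cV$, and shows that
\begin{equation}\label{eq:Mint}
\int_0^\infty e^{c_1t^\vartheta}M(t)\dd t<\infty\qquad(c_1<c_*/2).
\end{equation}

(ii) Here $R_1+S_\infty\le C\jb xe^{|v|/\kappa}$. Fix $0<\varepsilon<1/2$. If $|x|\le t^\varepsilon$ and $|v|\le(1-2\varepsilon)\kappa\log t$, then $\nu t\ge t^\varepsilon/C$. For all other labels, $Q\ge b((1-2\varepsilon)\kappa\log t)^q$ when $t$ is large. As $\varepsilon$ is arbitrary, \eqref{eq:U} gives
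\[
g(t)^2\le\exp\bigl(-(1-o(1))\,b(\kappa\log t)^q\bigr).
\]
Apply Proposition~\ref{prop:transfer} with the concave function $\phi(t)=c_1[(\log(t+e^q))^q-q^q]$, where $0<c_1<b\kappa^q/2$. The function $wg$ is integrable because $q>1$.

(iii) Now $R_1+S_\infty\le C\jb x$. Thus \eqref{eq:expS} holds with $\sigma=p$ for some $a_1>0$, and we conclude as in (i).
\end{proof}

\section{Sharpness for positive densities}\label{sec:lower}
\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:rate}(i)]
\emph{Step 1: the labels that reach radius $r$ most cheaply.}
Let $s_*=1$ if $p<\alpha q$, let $s_*=0$ if $p>\alpha q$, and let $s_*$ be a minimizer in \eqref{eq:astar} if $p=\alpha q$. Fix a unit vector $e$. For large $r$, let $B_r$ be the unit ball of $\R^{2d}$ centered at
\[
\Bigl(s_*^{1/\alpha}r\,e,\ \bigl(\tfrac\kappa\alpha(1-s_*)r^\alpha+\log r\bigr)e\Bigr).
\]
Uniformly on $B_r$ as $r\to\infty$, we have $|v|\to\infty$, $\hat v\to e$, and
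\[
Q=(a_*+o(1))r^\sigma,\qquad\Psi(x\cdot\hat v)+|v|/\kappa=(1+o(1))r^\alpha/\alpha .
\]
By \eqref{eq:Lo},
\begin{equation}\label{eq:massB}
\mu(B_r)\ge\exp\bigl(-(a_*+o(1))r^\sigma\bigr).
\end{equation}
For any fixed $u_0>0$, \eqref{eq:Xlow} and \eqref{eq:Aup} give, uniformly for a.e.\ $z\in B_r$ and $s\ge\tau$,
\begin{equation}\label{eq:far}
|X_s|\ge(1-o(1))r,\qquad\cA_s(X_s)\le(1+o(1))r^{-\beta}.
\end{equation}
The first inequality and \eqref{eq:massB} show that $\int e^{a_1|X_\infty|^\sigma}\dd\mu=\infty$ for $a_1>a_*$.

\emph{Step 2: the forcing cannot cancel their velocity.}
Let $r_*$ be the minimizer in \eqref{eq:cstar}. Since $c_*/2=\kappa r_*^{-\beta}+a_*r_*^\sigma/2$, we can choose $c_1$ with $\kappa r_*^{-\beta}<c_1<c_*/2$. Set
\[
u_0=1+\kappa\int_0^\infty e^{c_1s^\vartheta}M(s)\dd s,
\]
which is finite by \eqref{eq:Mint}. Given a large time $t$, let $r=r_*t^{1/(\sigma+\beta)}$ and $z\in B_r$. If $t\le\tau$, then $u(t)\ge u_0\ge1$. Otherwise, \eqref{eq:far} gives, for $\tau\le s\le t$,
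\[
A(s):=\kappa\int_\tau^s\cA_{s_1}(X_{s_1})\dd s_1\le(1+o(1))\kappa r_*^{-\beta}t^{\vartheta-1}s\le c_1s^\vartheta .
\]
Variation of constants in \eqref{eq:damp} yields
\[
e^{A(t)}u(t)\ge u_0-\kappa\int_\tau^te^{A(s)}M(s)\dd s\ge1 .
\]
In both cases $|V_t|\ge\exp(-(1+o(1))\kappa r_*^{-\beta}t^\vartheta)$. Integrating over $B_r$ and using \eqref{eq:massB}, we obtain
\[
\cV(t)\ge\exp\bigl(-(a_*r_*^\sigma+2\kappa r_*^{-\beta}+o(1))t^\vartheta\bigr)=\exp\bigl(-(c_*+o(1))t^\vartheta\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:rate}(ii)]
Fix $\varepsilon>0$, and consider the labels with $|x|\le1$ and $0\le|v|-(1+\varepsilon)\kappa\log t\le1$. For $s\le t$ they satisfy $|\xi(s)|\le Ct\log t$. As long as $u\ge0$, \eqref{eq:ulow} gives
\[
u(s)\ge\varepsilon\kappa\log t-C\log\log t .
\]
For large $t$, it follows by continuity that $u\ge1$ on $[0,t]$. Hence \eqref{eq:Lo} gives
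\[
\cV(t)\ge\exp\bigl(-(1+o(1))\,b\,((1+\varepsilon)\kappa\log t)^q\bigr),
\]
and we let $\varepsilon\to0$. Finally, \eqref{eq:twosided} gives $\jb{X_\infty}\ge e^{|v|/\kappa}/C$ when $|x|\le1$. Together with \eqref{eq:Lo}, this shows that $\int e^{a_1|X_\infty|^s}\dd\mu=\infty$ for all $a_1,s>0$.
\end{proof}

\section{Discussion and open problems}\label{sec:disc}
Unconditional flocking requires only a finite first velocity moment. For the weights $\psi_\beta$, the stopping radius \eqref{eq:L} then governs the moments of the limiting flock and the rate of alignment. The critical moment $m=2/(1-\beta)$ is sufficient for weak flocking and cannot be lowered. The decay exponent of \cite{M} is attained by smooth positive densities in both tail regimes. At $\beta=1$, confinement holds with unbounded velocities, but even Gaussian data lose their exponential spatial tails.

Three questions are not settled here. First, for $\beta=1$ we have no necessary and sufficient condition covering all anisotropic data with unbounded spatial support. The two sides of \eqref{eq:twosided} differ for incoming particles, whose total friction depends on how closely they pass the bulk. Second, the pointwise upper bound in \eqref{eq:twosided} is proved when $L\in L^k$ for some $k>1$. We do not know whether a bound of this type holds, relative to $\gamma(t)$, under the first velocity moment alone, where we prove the integrated estimate \eqref{eq:length}. Third, our uniqueness proof needs an integrable monotone majorant for the derivative of $\psi$. It does not cover all the bounded Lipschitz weights that \cite{HWs} treats under exponential velocity moments.

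\end{document}
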